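# A Short Proof of the GM-MSRD Condition via Derivations

Claude

*Autonomous unpublished manuscript*

## Abstract

The GM-MSRD condition characterizes the zero patterns that can be imposed on a generator matrix of a linearized Reed-Solomon code. We give a short proof of this theorem, with the original bound on the field size. The main step is to differentiate a linear dependence among codewords. A derivation annihilates every row of a Moore matrix except the first, so the parity checks can be imposed one at a time. This replaces the case analysis on zero patterns used in earlier proofs. The same argument proves the GM-MRD theorem for kernel patterns over every base field.

---

Gabidulin codes [Gab85] are obtained by evaluating linearized polynomials and are optimal in the rank metric. Martínez-Peñas [Mar18] extended them to *linearized Reed-Solomon* (LRS) codes, which have maximum sum-rank distance (MSRD). Liu, Wei, Wachter-Zeh and Schwartz [LWWS23] determined which zeros can be prescribed in a generator matrix of an LRS code. Their result, the *GM-MSRD condition*, is Theorem 4.3 of Liu's dissertation [Liu24] and is the subject of this paper.

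Section 1 reviews the problem and the earlier proofs. Section 2 collects the standard facts that we need about LRS codes. Section 3 proves the GM-MSRD condition, and its new ingredient is Theorem 2. Section 4 applies the argument to constraints given by subspaces.

## 1 Support Constraints and Related Work

Let $1\le k\le n$ and $[n]=\{1,\dots,n\}$. A $k\times n$ matrix $G$ *fulfills the support constraints* $Z_1,\dots,Z_k\subseteq[n]$ if $G_{ij}=0$ whenever $j\in Z_i$. Write $Z_\Omega=\bigcap_{i\in\Omega}Z_i$. The relevant condition is

$$
|Z_\Omega|+|\Omega|\le k\qquad\text{for all nonempty }\Omega\subseteq[k]. \tag{1}
$$

Dau, Song and Yuen [DSY14] conjectured that, under (1), a maximum distance separable (MDS) code with such a generator matrix exists over every field of size at least $n+k-1$. Lovett [Lov18] and Yildiz and Hassibi [YH19] proved this for Reed-Solomon codes. Their method was adapted to Gabidulin codes in [YH20], to LRS codes in [LWWS23], and to generic polynomial codes by Brakensiek, Dhar and Gopi [BDG24].

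These proofs share one scheme. The statement is first strengthened to allow repeated roots at zero. The problem is then split along a set $\Omega$ for which equality holds, or a common factor is removed, or a suitable variable is set to zero. After each reduction the inequalities must be verified again. In [Liu24] this is an induction on three parameters with ten subcases, and the version in [BDG24] has three cases.

Guo, Xing, Yuan and Zhang [GXYZ24] extended the scheme to constraints given by subspaces. Their corrected theorem assumes $q\ge k-1$. Yuan and Zhu [YZ26] avoid the separate treatment of the equality case and allow every $q$, but obtain a lower bound on the relevant rank rather than full rank.

Our proof has a single induction, on the number of parity checks. The sets $Z_i$ never change, and (1) plays no part in the induction. We retain the final determinant and degree count of [YH20, LWWS23], and prove it in full.

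The closest precedent for the induction step is Lovász's theorem on intersecting a family of subspaces with a generic hyperplane [Lov77]; see also Raz and Wigderson [RW19]. The rows of a Moore matrix are algebraically dependent, so they are not a sequence of independent generic hyperplanes. Our observation is that a derivation can nevertheless move the first row while fixing all the others, and that this suffices.

## 2 Moore Matrices and Linearized Reed-Solomon Codes

Fix a prime power $q$ and an algebraically closed field $F\supseteq\mathbb F_q$ containing $n$ algebraically independent elements over $\mathbb F_q$. We regard $\mathbb F_{q^m}$ as a subfield of $F$ and write $u\cdot v=\sum_ju_jv_j$.

For $g\in F^n$ and $t\in\mathbb Z$, let $g^{[t]}=(g_1^{q^t},\dots,g_n^{q^t})$. The *Moore matrix* $M_k(g)$ has rows $g^{[0]},\dots,g^{[k-1]}$. A *linearized polynomial* has the form $\sum_tf_tY^{q^t}$, and its *$q$-degree* is the largest $t$ with $f_t\neq0$.

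We use three textbook facts, valid over any field containing $\mathbb F_q$. See [Gos96, Chapter 1] for the first two and [Alo99, Lemma 2.1] for the third.

- **P1.** A square Moore matrix is invertible if and only if the entries of its first row are linearly independent over $\mathbb F_q$.
- **P2.** If $U$ is an $\mathbb F_q$-subspace of the field of finite dimension $d$, then $\prod_{u\in U}(Y-u)$ is a monic linearized polynomial of $q$-degree $d$.
- **P3.** A nonzero polynomial whose degree in each variable $x_j$ is less than $|S_j|$ is nonzero at some point of $\prod_jS_j$.

For a linear code $\mathcal C$ and $Z\subseteq[n]$, let $\mathcal C_Z$ be the subcode of words that vanish on $Z$. A code of dimension $k$ is MDS if any $k$ columns of a generator matrix are independent. In that case,

$$
\dim\mathcal C_Z=\max\{k-|Z|,0\}. \tag{2}
$$

By P1, $M_k(g)$ generates an MDS code whenever the entries of $g$ are $\mathbb F_q$-linearly independent. Such a code is a *Gabidulin code*.

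**Definition 1 (LRS code).** Divide $[n]$ into consecutive blocks of sizes $n_1,\dots,n_\ell$, and let $l(j)$ be the block containing $j$. Choose

- *block representatives* $a_1,\dots,a_\ell\in\mathbb F_{q^m}^*$ from distinct cosets of the subgroup of $(q-1)$-th powers, and
- *column multipliers* $\beta_1,\dots,\beta_n\in\mathbb F_{q^m}$ that are $\mathbb F_q$-linearly independent within each block.

The corresponding $[n,k]_{q^m}$ LRS code is generated by

$$
G^{(\mathsf{LRS})}=\Big(a_{l(j)}^{(q^t-1)/(q-1)}\,\beta_j^{q^t}\Big)_{0\le t<k,\ j\in[n]} .
$$

These cosets are the nonzero Frobenius conjugacy classes. There are $q-1$ of them, so block representatives exist whenever $q\ge\ell+1$.

Choose $c_l\in F$ with $c_l^{q-1}=a_l$, and put $b_j=c_{l(j)}\beta_j$. Then

$$
G^{(\mathsf{LRS})}=M_k(b)\cdot\operatorname{diag}(c_{l(1)},\dots,c_{l(n)})^{-1}. \tag{3}
$$

A similar rescaling of columns appears in [BDG24]. The next two lemmas are known, and we include their proofs for completeness.

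**Lemma 1 (cf. [Mar18]).** *LRS codes are MDS.*

*Proof.* The $\mathbb F_q$-linear map $z\mapsto z^{q^m}$ acts on $c_l\mathbb F_{q^m}$ as the scalar $a_l^{(q^m-1)/(q-1)}\in\mathbb F_q^*$. These scalars are distinct, because $\mathbb F_{q^m}^*$ is cyclic and the $a_l$ lie in distinct cosets. Hence the sum of the spaces $c_l\mathbb F_{q^m}$ is direct, and $b_1,\dots,b_n$ are $\mathbb F_q$-linearly independent. Now apply (3) and P1. ∎

For $h\in F^n$ and $r\ge0$, denote the code with parity-check matrix $M_r(h)$ by

$$
\mathcal C(h,r)=\{u\in F^n\mid u\cdot h^{[t]}=0\ \text{ for }0\le t<r\}.
$$

**Lemma 2 (cf. [Gab85]).** *If the entries of $h$ are $\mathbb F_q$-linearly independent, then $\mathcal C(h,n-k)$ is a Gabidulin code of dimension $k$.*

*Proof.* Let $r=n-k$. The code has dimension $k$ by P1. Choose $g\ne0$ satisfying the $n-1$ equations $g\cdot h^{[t]}=0$ for $-k<t<r$. By P1, $g\cdot h^{[r]}\neq0$. The identity

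$$
g^{[s]}\cdot h^{[t]}=\big(g\cdot h^{[t-s]}\big)^{q^s}
$$

shows that the rows of $M_k(g)$ belong to the code. It also shows that $M_n(g)M_n(h^{[r]})^\top$ is triangular with nonzero diagonal. Thus $M_n(g)$ is invertible, so $g$ has $\mathbb F_q$-linearly independent entries and $M_k(g)$ generates the code. ∎

## 3 The GM-MSRD Condition

**Theorem 1 (GM-MSRD condition [LWWS23, Liu24]).** *Let $(n_1,\dots,n_\ell)$ be an ordered partition of $n$, let $1\le k\le n$, and let $Z_1,\dots,Z_k\subseteq[n]$. Suppose that the prime power $q$ and the integer $m$ satisfy*

$$
q\ge\ell+1,\qquad m\ge\max_{l\in[\ell]}\{k-1+\log_qk,\ n_l\}.
$$

*Then some $[n,k]_{q^m}$ LRS code with block lengths $n_1,\dots,n_\ell$ has a generator matrix fulfilling the support constraints $Z_1,\dots,Z_k$ if and only if (1) holds.*

Necessity is immediate. The rows indexed by a nonempty set $\Omega$ are independent words of $\mathcal C_{Z_\Omega}$, so Lemma 1 and (2) give $|\Omega|\le k-|Z_\Omega|$.

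For sufficiency, let $x=(x_1,\dots,x_n)$ be indeterminates and define

$$
L_i(Y)=\prod_{\lambda\in\mathbb F_q^{Z_i}}\Big(Y-\sum_{j\in Z_i}\lambda_jx_j\Big),\qquad i\in[k]. \tag{4}
$$

Given integers $0\le e_i<k-|Z_i|$, put $f_i=L_i^{q^{e_i}}$. By P2, $f_i$ is a monic linearized polynomial of $q$-degree $|Z_i|+e_i<k$. Let $T(x)$ be the $k\times k$ matrix over $\mathbb F_q[x]$ whose $i$-th row lists the coefficients of $Y,Y^q,\dots,Y^{q^{k-1}}$ in $f_i$. Then

$$
T(x)M_k(x)=\big(f_i(x_j)\big)_{i,j} \tag{5}
$$

fulfills the support constraints.

**Claim 1.** *If (1) holds, then $e_1,\dots,e_k$ can be chosen so that $\det T(x)$ is a nonzero polynomial.*

We first deduce the theorem, and prove the claim in Section 3.1.

*Proof of Theorem 1 (sufficiency).* Choose the $e_i$ as in Claim 1. Fix any block representatives $a_l$, with $c_l$ as in (3). Let $x^{(l)}$ be the $l$-th block of $x$. By Claim 1 and P1, the polynomial

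$$
P(x)=\det T(x)\cdot\prod_{l=1}^{\ell}\det M_{n_l}(x^{(l)})
$$

is nonzero.

The variable $x_j$ occurs in row $i$ of $T$ only if $j\in Z_i$. In that case it occurs in exactly $(q-1)q^{|Z_i|-1}$ factors of (4). The entries of the row therefore have $x_j$-degree at most

$$
(q-1)q^{|Z_i|-1+e_i}\le(q-1)q^{k-2}.
$$

Since $Z_{[k]}=\varnothing$ by (1), at most $k-1$ rows involve $x_j$. Using $kq^{k-2}\le q^{m-1}$ and $n_l\le m$, we obtain

$$
\deg_{x_j}P\le(k-1)(q-1)q^{k-2}+q^{n_{l(j)}-1}<(q-1)q^{m-1}+q^{m-1}=q^m .
$$

By P3, there is a point $b$ with $P(b)\ne0$ and $b_j=c_{l(j)}\beta_j$ for some $\beta_j\in\mathbb F_{q^m}$. By P1, the $\beta_j$ are independent within each block, so they define an LRS code.

The product (4) is unchanged when any $x_j$ is multiplied by an element of $\mathbb F_q^*$. Hence the entries of $T$ are polynomials over $\mathbb F_q$ in $x_1^{q-1},\dots,x_n^{q-1}$. As $b_j^{q-1}=a_{l(j)}\beta_j^{q-1}$, the invertible matrix $T(b)$ has entries in $\mathbb F_{q^m}$. By (3) and (5), $T(b)\,G^{(\mathsf{LRS})}$ is the required generator matrix. ∎

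### 3.1 A Structural Result behind Claim 1

The following theorem concerns minimal linear dependences among codewords. It holds for arbitrary sets $Z_i$.

**Theorem 2.** *Let $h\in F^n$ have algebraically independent entries over $\mathbb F_q$, let $r\ge0$, and put $\mathcal C=\mathcal C(h,r)$. Let $\Omega\subseteq[k]$ be nonempty. Suppose that there are words $u_i\in\mathcal C_{Z_i}$, $i\in\Omega$, that sum to zero and span a space of dimension $|\Omega|-1$. Then*

$$
\mathcal C_{Z_\Omega}=\sum_{i\in\Omega}\mathcal C_{Z_i}.
$$

We show how Claim 1 follows before proving Theorem 2. The first step is the usual choice of generic representatives, as in [Edm67, Lov77].

**Corollary 1.** *Let $h$ be as in Theorem 2 and $\mathcal C=\mathcal C(h,n-k)$. If (1) holds, then $\mathcal C$ has a basis $u_1,\dots,u_k$ with $u_i\in\mathcal C_{Z_i}$.*

*Proof.* Consider the vector space of $k\times n$ matrices whose $i$-th row $u_i$ lies in $\mathcal C_{Z_i}$ for all $i$. Since $F$ is infinite, we can choose a matrix at which every minor that is not identically zero on this space is nonzero. Every set of its rows then has the largest possible rank.

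Suppose that the rows are dependent. Let $\Omega$ index a minimal dependent set of rows, and let $W$ be their span, so that $\dim W=|\Omega|-1$. For $i\in\Omega$, the rows indexed by $\Omega\setminus\{i\}$ already span $W$, and replacing $u_i$ by another word of $\mathcal C_{Z_i}$ cannot increase the rank. Hence $\mathcal C_{Z_i}\subseteq W$.

After multiplication by nonzero scalars, the rows indexed by $\Omega$ sum to zero. Theorem 2 now gives $\mathcal C_{Z_\Omega}\subseteq W$. Thus

$$
k-|Z_\Omega|\le\dim\mathcal C_{Z_\Omega}\le|\Omega|-1,
$$

contradicting (1). ∎

*Proof of Claim 1.* Take $\mathcal C$ and $u_1,\dots,u_k$ from Corollary 1. By Lemma 2, $\mathcal C$ is a Gabidulin code, generated by some $M_k(g)$.

Set $x=g$. The polynomials $L_i^{q^e}$ with $0\le e<k-|Z_i|$ have distinct $q$-degrees below $k$. Their evaluation vectors at $g_1,\dots,g_n$ are therefore independent words of $\mathcal C_{Z_i}$, and form a basis of it by (2).

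Expand each $u_i$ in this basis. By multilinearity of the determinant, we can select one basis word for each $i$, say the one with exponent $e_i$, so that the $k$ selected words are independent. They are the rows of $T(g)M_k(g)$. Hence $\det T(g)\ne0$. ∎

### 3.2 Proof of Theorem 2

The inclusion $\supseteq$ is clear. We prove $\subseteq$ by induction on $r$, for all $h$ simultaneously. For $r=0$ we have $\mathcal C=F^n$, and the assertion holds because every position outside $Z_\Omega$ lies outside some $Z_i$.

Let $r\ge1$ and $w\in\mathcal C_{Z_\Omega}$. Dropping the first parity check gives the code $\mathcal C'=\mathcal C(h^{[1]},r-1)$, with

$$
\mathcal C=\{u\in\mathcal C'\mid u\cdot h=0\}.
$$

The entries of $h^{[1]}$ are algebraically independent and $u_i\in\mathcal C'_{Z_i}$. The induction hypothesis therefore gives

$$
w=\sum_{i\in\Omega}w_i,\qquad w_i\in\mathcal C'_{Z_i}.
$$

We will correct the summands so that they also satisfy the first parity check.

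We may assume that the $u_i$ have entries in the rational function field $K=\mathbb F_q(h_1,\dots,h_n)$. Indeed, the conditions $u_i\in\mathcal C_{Z_i}$ and $\sum_iu_i=0$ form a homogeneous linear system over $K$, so its solution space has a basis over $K$. Some minor of order $|\Omega|-1$ of the matrix with rows $u_i$ is not identically zero on this space. Since $K$ is infinite, P3 shows that this minor is nonzero at a solution over $K$.

The linear map $y\mapsto(u_i\cdot y)_{i\in\Omega}$ on $F^n$ has rank $|\Omega|-1$, and its values have coordinate sum zero. Its image is thus the whole space of vectors with coordinate sum zero. Since $\sum_iw_i\cdot h=w\cdot h=0$, there is $y\in F^n$ such that

$$
u_i\cdot y=w_i\cdot h\qquad\text{for all }i\in\Omega. \tag{6}
$$

Consider the derivation

$$
D=\sum_{j=1}^ny_j\frac{\partial}{\partial h_j}\colon K\to F,
$$

applied to vectors entrywise. We have $Dh=y$. Since $q=0$ in $F$, we also have $Dh^{[t]}=0$ for all $t\ge1$. Differentiating the parity checks $u_i\cdot h^{[t]}=0$ gives

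$$
(Du_i)\cdot h=-u_i\cdot y,\qquad(Du_i)\cdot h^{[t]}=0\quad(1\le t<r). \tag{7}
$$

Moreover, $Du_i$ vanishes on $Z_i$, and $\sum_iDu_i=D\big(\sum_iu_i\big)=0$. By (6) and (7), $w_i+Du_i\in\mathcal C_{Z_i}$ for every $i\in\Omega$, and

$$
w=\sum_{i\in\Omega}(w_i+Du_i).
$$

This proves Theorem 2 and completes the proof of Theorem 1. ∎

## 4 Application to Kernel Patterns

In [GXYZ24], the $i$-th row of a generator matrix is required to be orthogonal to a subspace $V_i\subseteq\mathbb F_q^n$. Coordinate subspaces give the support constraints above. Following the erratum of July 2026, the GM-MRD theorem of that paper (Theorem 1.17) assumes $q\ge k-1$. Our argument needs no such assumption.

**Theorem 3.** *Let $q$ be any prime power and $1\le k\le n$. Let $V_1,\dots,V_k\subseteq\mathbb F_q^n$ be subspaces with*

$$
\dim\bigcap_{i\in\Omega}V_i+|\Omega|\le k\qquad\text{for all nonempty }\Omega\subseteq[k].
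$$

*Then there is an invertible matrix $T$ over $\mathbb F_q(x_1,\dots,x_n)$ such that, for each $i$, the $i$-th row of $TM_k(x)$ is orthogonal to $V_i$.*

*Proof.* In Sections 3.1 and 3.2, replace sets by subspaces, cardinality by dimension, and $\mathcal C_Z$ by

$$
\mathcal C_V=\{u\in\mathcal C\mid u\cdot\lambda=0\text{ for all }\lambda\in V\}.
$$

Replace (4) by $L_i(Y)=\prod_{\lambda\in V_i}(Y-\lambda\cdot x)$. Three points need checking.

1. The case $r=0$ of Theorem 2 becomes the identity $(\bigcap_iV_i)^\perp=\sum_iV_i^\perp$, with scalars extended to $F$.
2. The equations $u\cdot\lambda=0$ have coefficients in $\mathbb F_q$. They are therefore defined over $K$ and preserved by $D$.
3. Let the columns of $A$ form a basis of $V$, where $\dim V\le k$. Then $M_k(g)A=M_k(gA)$ has full column rank by P1. Hence $\dim\mathcal C_V=k-\dim V$, which replaces (2).

The proof of Claim 1 now gives $\det T(x)\ne0$. The product of the $i$-th row of (5) with $\lambda\in V_i$ is $f_i(\lambda\cdot x)=0$. ∎

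## 5 Summary and Outlook

We proved the GM-MSRD condition for the full range of parameters in [LWWS23, Liu24]. The proof rests on one property of generic Gabidulin codes: if words from several constrained subcodes form a minimal dependence, then these subcodes together span every codeword that satisfies their common constraints. Differentiating the dependence establishes this property one parity check at a time, for zero patterns and kernel patterns alike.

The argument uses the vanishing of derivatives of $q$-th powers. It therefore does not reprove the separate GM-MDS theorem for ordinary Reed-Solomon codes. It would be interesting to find a counterpart of the correction $w_i\mapsto w_i+Du_i$ for Vandermonde matrices.
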